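\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Sa}{Theorem}[section]
\newtheorem{Le}[Sa]{Lemma}
\theoremstyle{definition}
\newtheorem{Bem}[Sa]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\mult}{mult}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Multiplicity-free quantum products]{On Multiplicity-Free Quantum Products and the Cominuscule Schubert Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the multiplicity-free products of two Schubert classes in the small quantum cohomology of every cominuscule flag variety. The main tool is an inequality for Gromov--Witten invariants of ordinary, orthogonal and Lagrangian Grassmannians: the largest coefficient of a product cannot decrease when a letter is inserted into each of the two indexing words. We also settle the remaining cases in ordinary cohomology. This completes, type by type, the answer to a question of Thomas and Yong.
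\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine when a quantum product $\sigma_\mu*\sigma_\nu$ on a cominuscule flag variety is multiplicity-free, that is, when every $q^d\sigma_\lambda$ occurs in it with coefficient $0$ or $1$ (Theorem~\ref{main}). For the three families of Grassmannians we do this through an insertion inequality (Theorem~\ref{insert}). It shows that all multiplicity comes from eleven small products.

Stembridge \cite{Ste} classified the multiplicity-free products of Schur functions, and Bessenrodt \cite{Bes} those of Schur $P$-functions. The ordinary cohomology of Grassmannians was treated by Thomas and Yong \cite{TY} and by Gutschwager \cite{Gut}, and their $K$-theory by Snider \cite{Sni}. Thomas and Yong asked for a ``(uniform) characterization'' of the multiplicity-free products on all cominuscule flag varieties. They remarked that their method applies to Lagrangian and orthogonal Grassmannians, but omitted the statements. The minuscule case is posed again in \cite[Problem 11.1]{HPPW}. Schure's classification of multiplicity-free skew Schur $Q$-functions \cite{Sch} settles the ordinary cohomology of orthogonal Grassmannians. To our knowledge no classification of quantum products has appeared, even for Grassmannians.

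The strategy is Gutschwager's. He proved that inserting a skew row or column never lowers a Littlewood--Richardson coefficient \cite[Theorem 3.1]{Gut}. He used this both to propagate a few small multiplicities and to push the remaining shapes apart until their decomposition is known. His proof inserts entries into tableaux. We argue instead with the normal bundle along a rational curve, in the manner of Belkale \cite{Bel}, and this works in every degree and for isotropic Grassmannians. The quantum symmetries then remove all restrictions on where the insertions take place.

In Section~\ref{classical} we return to ordinary cohomology and treat Lagrangian Grassmannians, quadrics and the two exceptional varieties. Together with \cite{TY,Gut,Sch} this covers all cominuscule flag varieties. Our lists depend on the type, so we do not obtain the uniform description that Thomas and Yong hoped for. The exceptional varieties need finite calculations, whose data are printed below.

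\section{Notation and Gromov--Witten symmetries}\label{notation}

An irreducible cominuscule flag variety $X$ is a Grassmannian, a maximal orthogonal or Lagrangian Grassmannian, a quadric, the Cayley plane or the Freudenthal variety. The Schubert class $\sigma_\lambda$ has codimension $|\lambda|$ and Poincar\'e dual $\sigma_{\lambda^\vee}$, and $h$ is the divisor class.

Fix three points $p_1,p_2,p_3\in\PP^1$. The coefficient of $q^d\sigma_\lambda$ in $\sigma_\mu*\sigma_\nu$ counts the maps $\PP^1\to X$ of degree $d$ that send these points into general translates of the Schubert cells of $\mu,\nu,\lambda^\vee$. All these solutions are transverse \cite{FP}. We write $\mult(\mu,\nu)$ for the largest coefficient of $\sigma_\mu*\sigma_\nu$. A nonzero coefficient requires $d\le\min(k,n-k)$ on $Gr(k,n)$, and $2d\le n$ on $OG(n,2n)$ \cite{BKT}.

Up to powers of $q$, multiplication by the point class permutes the Schubert classes \cite{CMP2}. Applying such a permutation to one factor does not change $\mult$.

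\medskip\noindent\textbf{Grassmannians.}
The \emph{word} of $\lambda$ on $Gr(k,n)$ has $k$ ones and $n-k$ zeros, with $\lambda_i$ zeros to the right of the $i$-th one. Up to a power of $q$, multiplication by $\sigma_{(1^k)}$ moves the first letter to the end \cite{Pos}. So $\mult$ depends only on the two cyclic words. Let $r(\lambda)$ be the number of runs of ones in the cyclic word, and $s(\lambda)$ the length of its shortest run of either letter. The isomorphism $Gr(k,n)\cong Gr(n-k,n)$ reverses words and exchanges the two letters. We need one direction of Stembridge's theorem.

\begin{Sa}[\cite{Ste}]\label{stem}
Let $\mu$ be a rectangle. Then $s_\mu s_\nu$ is multiplicity-free in each of the following cases: $\mu$ has a side of length $1$; $\nu$ is a rectangle; $\mu$ has a side of length $2$ and $\nu$ has two part sizes; deleting one row or column from $\nu$ leaves a rectangle.
\end{Sa}

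\noindent\textbf{Schur $Q$-functions.}
We identify a strict partition with its set of parts. The following facts are standard \cite[III.8]{Mac}. The one-row functions $Q_k$ generate a Hopf algebra $\Gamma$ over $\mathbb Q$, with $\Delta Q_k=\sum Q_i\otimes Q_{k-i}$. It has a form with $[Q_\lambda,P_\mu]=\delta_{\lambda\mu}$, for which $\Delta$ is adjoint to the product. The coefficient of $P_\lambda$ in $P_\mu P_\nu$ is $[Q_{\lambda/\nu},P_\mu]$. The function $Q_{\lambda/\nu}$ is the product of the functions of the connected components of the shifted shape $\lambda/\nu$. If a shifted shape $\theta$ is a translate of an ordinary diagram $\kappa$, then $[Q_\theta,f]=\langle s_\kappa,f\rangle$ for $f\in\Gamma$.

The $P_\lambda$ and the $Q_\lambda$ represent the Schubert classes of orthogonal and Lagrangian Grassmannians respectively \cite{Pra}. For $\delta=\delta_m=\{1,\dots,m\}$ we have
\begin{equation}\label{cop}
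P_\delta=s_\delta,\qquad
\Delta P_\delta=\sum_{\eta\subseteq\delta}P_\eta\otimes P_{\delta\setminus\eta}
=\sum_{\kappa,\xi}c^\delta_{\kappa\xi}\,s_\kappa\otimes s_\xi .
\end{equation}
The middle expression is Poincar\'e duality on $OG(m+1,2m+2)$.

\medskip\noindent\textbf{Isotropic Grassmannians.}
For $N\ge2$ put $OG_N=OG(N+1,2N+2)$ and $LG_N=LG(N-1,2N-2)$. We write $\tau_\lambda$ for the Schubert classes of $OG_N$. The \emph{word} of $\lambda\subseteq\{1,\dots,N-1\}$ is $w_{N-1}\cdots w_1$, where $w_z=1$ if $z\in\lambda$ and $w_z=0$ otherwise.

A \emph{move} on $\lambda$ is a nonempty set of pairwise disjoint intervals $[x,y]\subseteq[0,N]$ with $x<y$, $x\in\lambda\cup\{0\}$ and $y\notin\lambda$. Its length is $\sum(y-x)$. Its result is obtained by removing every $x$, adding every $y$, and discarding $N$. The intervals are the components of a shifted border strip, so the quantum Pieri rules read as follows.

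\begin{Sa}[Kresch--Tamvakis \cite{KT1,KT2}]\label{pieri}
On $OG_N$ we have $\tau_N*\tau_N=q$, and $\tau_N*\tau_\lambda=\tau_{\lambda\cup\{N\}}$ if $N\notin\lambda$. The rings
\[A_N=QH^*(OG_N)/(\tau_N-1),\qquad B_N=QH^*(LG_N)/(q-1)\]
have bases indexed by the subsets of $\{1,\dots,N-1\}$, and are generated by the classes with one part. In these rings, for $1\le k<N$,
\[\tau_k\tau_\lambda=\sum 2^{c-1}\tau_\mu,\qquad \sigma_k\sigma_\lambda=\sum 2^{c_0}\sigma_\mu .\]
Both sums run over the moves of length $k$ on $\lambda$. Here $\mu$ is the result, $c$ is the number of intervals, and $c_0$ is the number of intervals containing neither $0$ nor $N$.
\end{Sa}

Products are homogeneous, so no two terms merge in $A_N$ or $B_N$. Hence $\mult$ can be read off there. A class of $OG_N$ with a part $N$ is given the word of its other parts.

Let $\lambda^*$ be the set whose word is the reverse of the word of $\lambda$. Let $\bar\lambda$ be obtained by reversing the word and exchanging the two letters. Then
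\begin{equation}\label{sizes}
|\lambda^*|=N\ell(\lambda)-|\lambda|,\qquad |\bar\lambda|=\tbinom N2+|\lambda|-N\ell(\lambda),\qquad \ell(\bar\lambda)=N-1-\ell(\lambda).
\end{equation}
The next lemma is a form of results in \cite{KT2,CMP2}.

\begin{Le}\label{sym}
The map $\tau_\lambda\mapsto\tau_{\bar\lambda}$ is $A_N$-linear. The map $\tau_\lambda\mapsto\sigma_{\lambda^*}$ is a ring isomorphism $A_N\to B_N$.
\end{Le}
\begin{proof}
The reflection $z\mapsto N-z$ turns moves on $\lambda$ into moves on $\bar\lambda$. It preserves the length and $c$, and sends the result $\mu$ to $\bar\mu$. This proves the first claim.

Now take a move of length $k$ on $\lambda$, with $c$ intervals and result $\mu$. Reflect the closures of the gaps that it leaves in $[0,N]$. This gives a move of length $N-k$ on $\lambda^*$, with result $\mu^*$ and $c_0=c-1$. The correspondence is bijective. So the second map intertwines multiplication by $\tau_k$ with multiplication by $\sigma_{N-k}$, and it sends $1$ to $1$.
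\end{proof}

\noindent\textbf{Exceptional varieties.}
Here the Schubert classes are indexed by the order ideals (\emph{shapes}) of a diagram of boxes $(i,j)$, ordered componentwise \cite{CMP1}. The successive rows occupy the following columns.
\begin{align*}
\text{Cayley plane: }&[1,5],[3,5],[4,6],[4,8];\\
\text{Freudenthal variety: }&[1,6],[4,6],[5,7],[5,9],[5,9],[8,9],[9,9],[9,9],[9,9].
\end{align*}
We write a shape as the string of its row lengths. The dual shape is the image of the complement under $(i,j)\mapsto(5-i,9-j)$, respectively $(10-j,10-i)$. The degree of $q$ is $12$, respectively $18$.

We write $\lambda\sim\lambda'$ if the two classes lie in the same orbit under multiplication by the point class, ignoring powers of $q$. The nine orbits for the Cayley plane are
\[\begin{array}{lll}
\emptyset\sim\s{4211}\sim\s{5335},&\s1\sim\s5\sim\s{5211},&\s2\sim\s{51}\sim\s{5311},\\
\s3\sim\s{52}\sim\s{5321},&\s4\sim\s{521}\sim\s{5331},&\s{31}\sim\s{53}\sim\s{5322},\\
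\s{41}\sim\s{531}\sim\s{5332},&\s{42}\sim\s{532}\sim\s{5333},&\s{421}\sim\s{533}\sim\s{5334}.
\end{array}\]
For the Freudenthal variety each orbit has two members, exactly one of which has at most four rows. The empty shape is paired with the point class, and among the other orbits are
\[\begin{array}{llll}
\s1\sim\s{52111},&\s2\sim\s{62111},&\s3\sim\s{63111},&\s{41}\sim\s{63311},\\
\s6\sim\s{63222},&\s{61}\sim\s{63322},&\s{63}\sim\s{63333},&\s{633}\sim\s{633441}.
\end{array}\]

\section{Multiplicity-free quantum products}

We first prove the insertion inequality under a numerical hypothesis, and then remove the hypothesis by symmetry.

\begin{Le}\label{geom}
Let $X$ be $Gr(k,n)$, or $OG(n,2n)$ with $n=N+1$ and $N\notin\mu\cup\nu$. Suppose that $q^d\sigma_\lambda$ has coefficient $c>0$ in $\sigma_\mu*\sigma_\nu$. Put $(r,e)=(n-k,d)$, respectively $(n,2d)$.

Let $\mu^+,\nu^+$ arise by inserting one letter into each of the two words, where in the Grassmannian case both letters are ones. Put $a=|\mu^+|-|\mu|$ and $b=|\nu^+|-|\nu|$. If $e\le a+b\le r+e$, then $\mult(\mu^+,\nu^+)\ge c$.
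\end{Le}
\begin{proof}
Let $V$ be the ambient vector space. Enlarge it by a vector $u$, respectively by a hyperbolic pair $u,u'$. The map $S\mapsto S\oplus\CC u$ embeds $X$ in $X^+=Gr(k+1,n+1)$, respectively $OG(n+1,2n+2)$. We have $T_{X^+}|_X=T_X\oplus\mathcal Q$, where $\mathcal Q_S=V/S$. The bundle $\mathcal Q$ is globally generated of rank $r$, and it has degree $e$ on curves of degree $d$.

Let $F$ be a complete flag in $V$, self-dual in the orthogonal case. The Schubert cell $\Omega$ containing $S$ is recorded by the sequence of numbers $\dim(S\cap F_i)-\dim(S\cap F_{i-1})$. On a Grassmannian this sequence is the word. In the orthogonal case its entries $2,\dots,n-1$ form the word, and the first entry records the part $N$. The space $T_S\Omega$ consists of the tangent vectors $\phi\colon S\to V/S$ with $\phi(S\cap F_i)\subseteq(F_i+S)/S$ for all $i$.

Extend the flag by inserting $u$ after $F_j$, and in the orthogonal case $u'$ at the mirror position. This inserts a one into the sequence, and in the orthogonal case also a zero at the mirror position. The description of the tangent space shows that the new cell $\Omega^+$ satisfies
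\[T_S\Omega^+=T_S\Omega\oplus W,\qquad W=(F_j+S)/S\subseteq\mathcal Q_S .\]
The codimension of $W$ equals the increase in the codimension of the cell. It takes every value in $[0,r]$ as $j$ varies.

Extend three general flags in this way. Choose the first two extensions to produce $\mu^+$ and $\nu^+$, so that the codimensions are $a_1=a$ and $a_2=b$. Choose the third to have codimension $a_3=r+e-a-b$, which lies in $[0,r]$ by hypothesis. Each of the $c$ solutions $g\colon\PP^1\to X$ then solves the extended problem on $X^+$. It is an isolated transverse solution provided that
\begin{equation}\label{ev}
H^0(\PP^1,g^*\mathcal Q)\longrightarrow\bigoplus_{i=1}^3\mathcal Q_{g(p_i)}/W_i
\end{equation}
is bijective. Both sides have dimension $r+e$.

Let $Z$ be the variety of quadruples $(g,F^1,F^2,F^3)$ in which $g$ has degree $d$ and sends each $p_i$ into the prescribed cell for $F^i$. The space of maps is irreducible \cite{Tho}, and the fibres of $Z$ over it are products of orbits of parabolic subgroups. So $Z$ is irreducible, and its dimension equals that of the space of triples of flags. The locus where \eqref{ev} is not bijective is closed in $Z$. If it is a proper subset, it does not meet the fibre over a general triple of flags. So it suffices to find one point of $Z$ outside this locus.

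By the degree bounds of Section~\ref{notation}, we can take for $g$ the direct sum of a constant subspace and $d$ copies of the identity map of $\PP^1=Gr(1,2)$, respectively $\PP^1=OG(2,4)$. Then $g^*\mathcal Q=L_1\oplus\dots\oplus L_r$, with $L_t=\mathcal O(1)$ for $t\le e$ and $L_t=\mathcal O$ for $t>e$.

Cut the list $1,\dots,r,1,\dots,e$ into consecutive segments of lengths $a_1,a_2,a_3$. No segment repeats an index, because $a_i\le r$. Let $W_i$ be the sum of the fibres of those $L_t$ for which $t$ is not in the $i$-th segment. This subspace comes from a suitable flag, since the stabilizer of $g(p_i)$ acts on $\mathcal Q_{g(p_i)}$ through the full general linear group. Now \eqref{ev} evaluates each $\mathcal O(1)$ at two distinct points and each $\mathcal O$ at one point. Hence it is bijective.

So the extended problem has $c$ isolated transverse solutions. By the implicit function theorem they persist when the extended flags are moved into general position.
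\end{proof}

\begin{Sa}\label{insert}
Let $X$ be an ordinary, orthogonal or Lagrangian Grassmannian. Let $\mu^+,\nu^+$ arise by inserting one letter into each of the words of $\mu,\nu$, at arbitrary places. On an ordinary Grassmannian assume that the two letters are equal. Then
\[\mult(\mu,\nu)\le\mult(\mu^+,\nu^+).\]
\end{Sa}
\begin{proof}
On $Gr(k,n)$ we may assume by duality that both letters are ones. Rotate the words so that the new letter is first in $\mu^+$ and last in $\nu^+$. Then $a=r$ and $b=0$, and Lemma~\ref{geom} applies to every term because $d\le r$.

On $OG_N$ we may replace either factor by its bar, by Lemma~\ref{sym}. So assume that both letters are zeros. Then $0\le a\le\ell(\mu)$ and $0\le b\le\ell(\nu)$. Let $\tau_\lambda$ have coefficient $c>0$ in $\tau_\mu\tau_\nu\in A_N$, and put
\[D=D(\mu,\nu,\lambda)=(|\mu|+|\nu|-|\lambda|)/N .\]
This is a nonnegative integer, and the corresponding term of the quantum product has $d=\lfloor D/2\rfloor$. So Lemma~\ref{geom} applies whenever
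\begin{equation}\label{window}
D\le a+b\le D+N .
\end{equation}

The triple $(\bar\mu,\bar\nu,\lambda)$ also has coefficient $c$, and so does its image in $B_N$. The exponents of $\tau_N$ and of $q$ in these two terms are nonnegative. By \eqref{sizes} this says that
\[D+N-1-\ell(\mu)-\ell(\nu)\ge0,\qquad N-1-\ell(\lambda)-D\ge0 .\]
If $a+b\ge D$, the first inequality gives \eqref{window}.

If $a+b<D$, we use the triple $(\bar\mu,\nu,\bar\lambda)$ instead, which again has coefficient $c$. By \eqref{sizes}, its parameters are $D'=D-\ell(\mu)+\ell(\lambda)$ and $a'=N+a-\ell(\mu)$. Thus
\[a'+b-D'=N+a+b-D-\ell(\lambda).\]
This is less than $N$ because $a+b<D$, and it is positive by the second inequality. So \eqref{window} holds for the new triple.

The Lagrangian case now follows from Lemma~\ref{sym}.
\end{proof}

\begin{Bem}
On Grassmannians an inequality of this kind can also be obtained by multiplying conformal blocks. There is no analogue for quadrics: $h^2*h^2$ has a coefficient $2$ on $Q^6$, but is multiplicity-free on $Q^8$.
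\end{Bem}

We can now state the classification. Exponents in words are allowed to be zero.

\begin{Sa}\label{main}
Let $X$ be an irreducible cominuscule flag variety. The quantum product of the classes indexed by $\mu$ and $\nu$ is multiplicity-free if and only if, up to exchanging $\mu$ and $\nu$, the relevant condition below holds.
\begin{enumerate}
\item $X=Gr(k,n)$. Either $r(\mu)=1$, or $r(\mu)=2$ and one of the following holds:
 \begin{enumerate}
 \item $s(\mu)=1$;
 \item $r(\nu)=2$;
 \item $r(\nu)=3$, and $s(\mu)=2$ or $s(\nu)=1$.
 \end{enumerate}
\item $X=OG_N$. One of $\mu,\bar\mu$ has word $0^p1^m$, and one of the following holds:
 \begin{enumerate}
 \item $m\le1$;
 \item $\nu$ has word $0^\alpha1^\beta0^\gamma1^\epsilon$, and $m\le2$ or $\beta\le1$ or $\gamma\le1$;
 \item $\nu$ or $\bar\nu$ has word $0^\alpha1^\beta0^\gamma$, and $m\le3$ or $\alpha\le1$ or $\beta\le2$ or $\gamma\le2$.
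 \end{enumerate}
\item $X=LG_N$. The pair $\mu^*,\nu^*$ satisfies \textup{(2)}.
\item $X=Q^n$, $n\ge3$. The codimensions $i\le j$ of the two classes satisfy none of the following:
 \begin{enumerate}
 \item $j<n/2<i+j$;
 \item $i<n/2<j<n<i+j$;
 \item $n/2<i\le j<n$ and $i+j>3n/2$.
 \end{enumerate}
\item $X$ is the Cayley plane. Up to $\sim$, either $\mu\in\{\emptyset,\s1\}$ or $\mu,\nu\in\{\s2,\s{31}\}$.
\item $X$ is the Freudenthal variety. Up to $\sim$, one of the following holds:
 \begin{enumerate}
 \item $\mu\in\{\emptyset,\s1\}$;
 \item $\mu=\s2$ and $\nu\in\{\s2,\s3,\s{41},\s6,\s{61},\s{63},\s{633}\}$;
 \item $\mu=\s6$ and $\nu\in\{\s3,\s{41},\s6,\s{61},\s{633}\}$.
 \end{enumerate}
\end{enumerate}
\end{Sa}

The proof occupies the rest of this section. Part (3) follows from part (2) by Lemma~\ref{sym}.

\begin{Le}
Part \textup{(1)} holds.
\end{Le}
\begin{proof}
The following three products have multiplicity \cite{Gut,TY}.
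\[\begin{array}{lll}
Gr(3,6):&\sigma_{21}\sigma_{21}\ni2\sigma_{321},&\text{words }(01)^3,\ (01)^3;\\
Gr(4,8):&\sigma_{22}\sigma_{321}\ni2\sigma_{4321},&\text{words }(0011)^2,\ (01)^4;\\
Gr(6,12):&\sigma_{333}\sigma_{4422}\ni2\sigma_{654321},&\text{words }(000111)^2,\ (0011)^3.
\end{array}\]
Suppose that the condition fails and $r(\mu)\le r(\nu)$. There are three possibilities:
\begin{itemize}
\item $r(\mu)\ge3$;
\item $r(\mu)=2$, $s(\mu)\ge2$ and $r(\nu)\ge4$;
\item $r(\mu)=2$, $s(\mu)\ge3$, $r(\nu)=3$ and $s(\nu)\ge2$.
\end{itemize}
Accordingly the cyclic words of $\mu,\nu$ contain the first, second or third pair as subwords, not necessarily consecutive. The two words lack the same number of zeros and the same number of ones. Inserting these in pairs gives $\mult(\mu,\nu)\ge2$ by Theorem~\ref{insert}.

Conversely, if $r(\mu)=1$ the product has a single term with coefficient $1$. In the other cases rotate each word so that it begins with a full run of zeros and ends with a full run of ones. We can do this so that any one prescribed run is neither first nor last, and we choose the short run named in the condition. The resulting partitions satisfy Theorem~\ref{stem}.

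Now put zeros in front of both words until $n>|\mu|+|\nu|$. The partitions do not change and no quantum terms remain, so the new product is multiplicity-free. By Theorem~\ref{insert}, so is the original one.
\end{proof}

\begin{Le}
The condition in part \textup{(2)} is necessary.
\end{Le}
\begin{proof}
Each of the following products has a coefficient $2$.
\[\begin{array}{lll}
N=3:&\tau_2\tau_2\ni2\tau_{31},&\text{words }10,\ 10;\\
N=5:&\tau_{21}\tau_{42}\ni2\tau_{531},&\text{words }0011,\ 1010;\\
N=7:&\tau_{321}\tau_{541}\ni2\tau_{7531},&\text{words }000111,\ 011001;\\
N=9:&\tau_{4321}\tau_{654}\ni2\tau_{97531},&\text{words }00001111,\ 00111000.
\end{array}\]
The first is Pieri's rule. The shifted shape $531/42$ consists of three isolated boxes, and $\langle s_1^3,s_{21}\rangle=2$. The shape $7531/541$ consists of two copies of the ordinary diagram $21$, and $\langle s_{21}^2,s_{321}\rangle=2$. The shape $97531/654$ consists of the ordinary diagram $321$ and the shifted diagram $31$. By \eqref{cop} the last coefficient is therefore $\langle s_{321},P_{42}\rangle$. Since $531/21$ is the ordinary diagram $321$, this equals $[Q_{531/21},P_{42}]=2$.

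Suppose that the condition fails. By Theorem~\ref{insert} and Lemma~\ref{sym}, it suffices to find one of these pairs as subwords, after barring either word if necessary.

If both words contain $10$ we are done. Otherwise we may assume that $\mu$ has word $0^p1^m$ with $p\ge m$. Then $m\ge2$, as (a) fails. If $\nu$ contains $1010$, we have the second pair. If not, $\nu$ has word $0^\alpha1^\beta0^\gamma1^\epsilon$, and the failure of (b) gives $m\ge3$ and $\beta,\gamma\ge2$. If $\alpha,\epsilon\ge1$, we have the third pair. Otherwise we may assume $\epsilon=0$, by passing to $\bar\nu$. The failure of (c) then gives $m\ge4$, $\alpha\ge2$ and $\beta,\gamma\ge3$, so we have the fourth pair.
\end{proof}

For sufficiency we need a few Schur expansions; compare the classification of Shaw and van Willigenburg \cite{SvW}.

\begin{Le}\label{schur}
Let $\eta\subseteq\delta=\delta_m$. If $\eta\subseteq\{1,2\}$ or $m\le3$, then $P_{\delta\setminus\eta}$ is multiplicity-free in the Schur basis. So is $P_\zeta(x_1,x_2)$, for every strict partition $\zeta$.
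\end{Le}
\begin{proof}
Recall that $P_k$ is the sum of the hook Schur functions of degree $k$, and that $P_{21}=s_{21}$. Comparing the two expansions in \eqref{cop} gives
\[P_{\delta\setminus\{k\}}=s_{\delta/(k)}\quad(k\le m),\qquad P_{\delta\setminus\{1,2\}}=s_{\delta/21}-s_{\delta/3}\quad(m\ge2).\]
The first is multiplicity-free by Pieri's rule. In the second, $c^\delta_{\xi,21}\le2$, with equality only if $\delta/\xi$ consists of three isolated boxes. In that case $c^\delta_{\xi,3}=1$. For $m\le3$ the only functions not yet covered are $s_\delta$, $P_2$, $P_1$ and $1$.

Finally, $P_\zeta(x_1,x_2)$ is $0$, $1$ or $(x_1+x_2)\,s_{(\zeta_1-1,\zeta_2)}(x_1,x_2)$, and Pieri's rule applies again.
\end{proof}

\begin{Le}
The condition in part \textup{(2)} is sufficient.
\end{Le}
\begin{proof}
We may assume that $\mu=\delta=\delta_m$. Case (a) follows from Theorem~\ref{pieri}. In the other cases we may assume that $\nu$ has word $0^\alpha1^\beta0^\gamma1^\epsilon$, with $\epsilon=0$ in case (c). In case (b), barring $\nu$ exchanges $\beta$ and $\gamma$, so we may assume that $m\le2$ or $\gamma\le1$.

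Put $M=|\delta|$. By Theorem~\ref{insert} we may insert letters into $\nu$, provided that each time we put a zero in front of the word of $\mu$. This does not change $\delta$. Fix one of the listed inequalities that holds, and make every exponent that it does not bound larger than $M$, keeping $\epsilon=0$ in case (c). Then $N>M$ and $\beta+\gamma>M$. Since $N>M$, the class $\tau_\delta$ is obtained from $P_\delta$ by substituting $2\tau_k$ for $Q_k$. By Theorem~\ref{pieri}, $Q_k$ thus acts on words as the sum of the moves of length $k$, with a factor $2$ for each interval.

Cut the word of $\nu$ into $L=0^\alpha1^\beta$ and $R=0^\gamma1^\epsilon$. A move of length $k$ is a succession of $k$ moves of length one, as its boxes can be added one at a time. Before such a step crosses the cut, a zero must have passed the $\beta$ ones and a one must have passed the $\gamma$ zeros. So no sequence of moves of total length at most $M$ crosses the cut. Hence $Q_k$ acts as $\sum Q_i\otimes Q_{k-i}$ on the two pieces, and $P_\delta$ acts through $\Delta P_\delta$.

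We identify the action of $f\in\Gamma$, of degree at most $M$, on each piece.
\begin{itemize}
\item If $\alpha>M$, position $N$ is never reached. The words obtained from $L$ are partitions $\kappa$ with at most $\beta$ rows, and intervals are border strips. The rule for $Q_k$ is then the rule for multiplying $s_\kappa$ by $Q_k=\sum h_ie_{k-i}$. So $f$ sends $L$ to $\sum\langle f,s_\kappa\rangle\,\kappa$.
\item If $\epsilon>M$, then in the same way $f$ sends $R$ to $\sum\langle f,s_\xi\rangle\,\xi$, where $\xi$ has at most $\gamma$ columns.
\item If $\epsilon=0$, the words obtained from $R$ are strict partitions $\eta$ with parts at most $\gamma$. The rule for $Q_k$ is the Pieri rule for $P$-functions, so $f$ sends $R$ to $\sum[Q_\eta,f]\,\eta$.
\item If $\alpha\le1$ and $\beta>M$, reversing $L$ and exchanging its letters identifies the action of $f$ with the expansion of $fP_\alpha$ in $P$-functions, where $P_0=1$.
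\end{itemize}

In case (b), the coefficients of $\tau_\delta\tau_\nu$ are therefore the numbers $c^\delta_{\kappa\xi}$, by \eqref{cop}. They are at most $1$ if $m\le2$. They are also at most $1$ if $\gamma\le1$, since then $\xi$ is a column.

In case (c) with $\alpha>M$, they are the numbers $\langle P_{\delta\setminus\eta},s_\kappa\rangle$, where $\eta$ has parts at most $\gamma$ and $\kappa$ has at most $\beta$ rows. Lemma~\ref{schur} covers each of $m\le3$, $\gamma\le2$ and $\beta\le2$.

In case (c) with $\alpha\le1$, they are coefficients of $P_\alpha P_{\delta\setminus\eta}$ in the $P$-basis. These are at most $1$ by Pieri's rule.
\end{proof}

\begin{Le}\label{quad}
Part \textup{(4)} holds.
\end{Le}
\begin{proof}
The quantum Chevalley formula \cite{CMP1} gives the following quantum powers of $h$:
\[h^t=\begin{cases}\sigma_t&t<n/2,\\ \sigma'+\sigma''&t=n/2,\\ 2\sigma_t&n/2<t<n,\end{cases}
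\qquad h^n=2(\sigma_n+q),\qquad h^{n+t}=4qh^t\quad(t\ge1).\]
Here $\sigma',\sigma''$ are the two middle classes when $n$ is even, and $h*\sigma'=h*\sigma''$. Products with $1$ or with the point class $\sigma_n$ are multiplicity-free, so let $0<i\le j<n$.

The product equals $h^{i+j}$ if $j<n/2$. It equals $h^{i+j}/2$ if $i<n/2<j$, and $qh^{i+j-n}$ if $i>n/2$. These have multiplicity exactly in cases (a), (b) and (c) respectively.

A middle class times $\sigma_t$ equals $\sigma_{t+n/2}$ for $t<n/2$, and $q\sigma_{t-n/2}$ for $t>n/2$. In a product of two middle classes, the coefficient of $\sigma_n$ is at most $1$ by duality. The coefficient of $q$ also occurs in a product with the point class, so it is at most $1$ as well.
\end{proof}

\begin{Le}
Parts \textup{(5)} and \textup{(6)} hold.
\end{Le}
\begin{proof}
Set both $q$ and the point class equal to $1$. The quotient ring has the $\sim$-orbits as a basis, and is graded modulo $4$, respectively $9$. The members of an orbit have different degrees modulo $\deg q$, so no two terms of a product merge.

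The tables below record the quantum Chevalley formula of \cite{CMP1}, with one row for each degree. An entry $\lambda\,(x)\to\lambda',\lambda''$ means that $h\lambda=\lambda'+\lambda''$ and $\dim\lambda=x$. We call $\lambda',\lambda''$ the successors of $\lambda$. Here $\dim$ is the positive function with $\dim\emptyset=1$ for which $\dim h\cdot\dim\lambda$ is the sum of the dimensions of the successors. Both graphs are strongly connected. By the Perron--Frobenius theorem $\dim$ is therefore unique, and as the ring is commutative it is a ring homomorphism.

For the Cayley plane the table is
{\small\[\begin{array}{l|lll}
0&\emptyset\,(1)\to\s1&\s{31}\,(2.732)\to\s{41}&\s4\,(3.732)\to\s1,\s{41}\\
1&\s1\,(1.595)\to\s2&\s{41}\,(4.356)\to\s2,\s{42}\\
2&\s2\,(2.542)\to\s3&\s{42}\,(4.404)\to\s3,\s{421}\\
3&\s{421}\,(2.968)\to\emptyset,\s4&\s3\,(4.054)\to\s{31},\s4
\end{array}\]}
The exact values satisfy $(\dim h)^4=3+2\sqrt3$, $\dim\s{31}=1+\sqrt3$ and $\dim\s4=2+\sqrt3$.

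For the Freudenthal variety, row $0$ also contains $\emptyset\,(1)\to\s1$, and the rest is
{\footnotesize\[\begin{array}{l|lll}
0&\s{5211}\,(6.759)\to\s1,\s{6211}&\s{63}\,(9.823)\to\s{631}&\s{621}\,(15.582)\to\s{631},\s{6211}\\
1&\s1\,(1.771)\to\s2&\s{6211}\,(10.201)\to\s2,\s{6311}&\s{631}\,(17.400)\to\s{632},\s{6311}\\
2&\s2\,(3.138)\to\s3&\s{6311}\,(14.932)\to\s3,\s{6321}&\s{632}\,(15.890)\to\s{633},\s{6321}\\
3&\s3\,(5.558)\to\s4&\s{633}\,(7.256)\to\s{6331}&\s{6321}\,(20.892)\to\s4,\s{6331},\s{6322}\\
4&\s4\,(9.845)\to\s{41},\s5&\s{6331}\,(12.852)\to\s{41},\s{6332}&\s{6322}\,(14.309)\to\s5,\s{6332}\\
5&\s{41}\,(7.430)\to\s{51}&\s5\,(10.010)\to\s6,\s{51}&\s{6332}\,(15.336)\to\s{51},\s{6333}\\
6&\s6\,(4.571)\to\s{61}&\s{51}\,(13.161)\to\s{61},\s{52}&\s{6333}\,(14.006)\to\s{52},\s{6334}\\
7&\s{61}\,(8.096)\to\s{62}&\s{6334}\,(9.593)\to\s{521},\s{6335}&\s{52}\,(15.216)\to\s{62},\s{521}\\
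8&\s{6335}\,(4.380)\to\emptyset,\s{5211}&\s{521}\,(12.612)\to\s{621},\s{5211}&\s{62}\,(14.342)\to\s{63},\s{621}
\end{array}\]}
To obtain these rounded values, put $t=(\dim h)^9$, $x=\dim\s{63}$ and $z=\dim\s{5211}$. Going once around the table gives $\dim\s{621}=x+z-1$ and
\[t=12x+9z-7,\qquad tx=110x+99z-63,\qquad tz=78x+65z-45 .\]
So $t=171.7043\ldots$ is the largest root of $t^3-168t^2-636t-8$.

Products with $\emptyset$ or $\s1=h$ are multiplicity-free. Next, $\s2=h^2$ and $\s3=h^3$. In both tables any two successors of a class have a common successor. So $h^2\nu$ is multiplicity-free exactly when $\nu$ has a single successor. Likewise $h^3\nu$ is multiplicity-free exactly when $\nu$ and its successor each have a single successor. This yields precisely the listed pairs that involve $\s2$ or $\s3$.

From now on neither factor is one of $\emptyset,\s1,\s2,\s3$. The dimension of a multiplicity-free product is a sum of distinct entries from one row.

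For the Cayley plane the largest row sum is $4+2\sqrt3=(\dim\s{31})^2$, so only $\s{31}\cdot\s{31}$ remains. Since $\s{31}^\vee=\s{5322}\sim\s{31}$, the coefficient of $\emptyset$ in this product is $1$. Its dimension then forces $\s{31}\cdot\s{31}=\emptyset+\s{31}+\s4$.

For the Freudenthal variety every row sum is less than $37.01$. Both $6.759^2$ and $4.380\cdot9.593$ exceed this. So one factor is $\s{6335}$ or $\s6$, and the other is one of $\s{6335},\s6,\s{5211},\s{633},\s{41},\s{61}$. Seven of these eleven products have multiplicity, because their dimension is not a sum of distinct entries of their row:
\[\begin{array}{l|ccccccc}
\mu&\s{6335}&\s{6335}&\s{6335}&\s{6335}&\s{6335}&\s{6335}&\s6\\
\nu&\s{6335}&\s6&\s{5211}&\s{633}&\s{41}&\s{61}&\s{5211}\\ \hline
\text{row}&7&5&8&2&4&6&6\\
\dim&19.19&20.02&29.60&31.78&32.54&35.46&30.89
\end{array}\]

The products $\s6\cdot\s6$, $\s6\cdot\s{41}$ and $\s6\cdot\s{633}$ have dimensions $20.89$, $33.96$ and $33.16$. In the last one the coefficient of $\emptyset$ is $1$, since $\s{633}^\vee=\s{63222}\sim\s6$. Given this, in each case only one nonnegative integral combination of the relevant row comes within $0.1$ of the required dimension. Hence
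\[\s6\cdot\s6=\s{6321},\qquad \s6\cdot\s{41}=\s2+\s{6311}+\s{632},\qquad \s6\cdot\s{633}=\emptyset+\s{5211}+\s{63}+\s{621}.\]
Finally, $\s6\cdot\s{61}=h\cdot\s6\cdot\s6=\s4+\s{6331}+\s{6322}$.
\end{proof}

\begin{Bem}
After setting $\sigma_{(1^k)}=1$, the ring $QH^*(Gr(k,n))$ becomes the fusion ring of $\widehat{\mathfrak{sl}}_k$ at level $n-k$; see \cite{Pos}. So Theorem~\ref{main}(1) also lists the multiplicity-free fusion products of type $A$, in every rank and at every level.
\end{Bem}

\section{Classical Schubert calculus}\label{classical}

We now set $q=0$. A product can then lose its multiplicity, so the lists change. Grassmannians are treated in \cite{TY,Gut}. On $OG_N$ the coefficient of $\tau_{\eta^\vee}$ in $\tau_\mu\tau_\nu$ is that of $Q_\eta$ in $Q_{\nu^\vee/\mu}$, so this case is Schure's theorem \cite{Sch}. On a quadric, the proof of Lemma~\ref{quad} shows that multiplicity occurs exactly in case (4a) of Theorem~\ref{main}. The Lagrangian and exceptional cases remain.

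\begin{Sa}
A nonzero product $\sigma_\mu\sigma_\nu$ in $H^*(LG(n,2n))$ is multiplicity-free if and only if both of the following hold:
\begin{enumerate}
\item $\mu$ and $\nu$ have no common part;
\item one of $\mu,\nu$ has no part smaller than $x$, where $x$ is the largest element of $\{0,\dots,n\}\setminus(\mu\cup\nu)$.
\end{enumerate}
In that case $\sigma_\mu\sigma_\nu=\sigma_{\mu\cup\nu}$.
\end{Sa}
\begin{proof}
Modulo $2$ we have $Q_k^2\equiv0$, and the Pfaffian formula gives $Q_\lambda\equiv\prod Q_{\lambda_i}$. So if $\mu$ and $\nu$ have a common part, all coefficients are even. If they do not, the coefficient of $\sigma_{\mu\cup\nu}$ is odd and all the others are even. We may therefore assume (1). The product is then multiplicity-free exactly when it equals $\sigma_{\mu\cup\nu}$.

By Pieri's rule, $\sigma_n\sigma_\kappa$ is $\sigma_{\kappa\cup\{n\}}$ if $n\notin\kappa$, and is zero otherwise. So deleting a part $n$ from one factor and passing to $LG(n-1,2n-2)$ does not change the coefficients. Repeating this, we may assume that $x=n$. If $\mu$ or $\nu$ is now empty, the product is $\sigma_{\mu\cup\nu}$.

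Otherwise we may assume that $y=\mu_1>\nu_1$, and we have $y<n$. Let $\mu'=\mu\setminus\{y\}$, and let $\nu'$ be a strict partition obtained by removing a box from $\nu$. The sets $\mu'$ and $\nu$ are disjoint, so $\sigma_{\mu'}\sigma_\nu\ne0$ on $LG(y-1,2y-2)$. As $\sigma_\nu$ occurs in $h\sigma_{\nu'}$, the product $\sigma_{\mu'}\sigma_{\nu'}$ is also nonzero there. Let $\sigma_{\lambda'}$ be one of its terms, and put $\lambda=\lambda'\cup\{y+1\}$.

The shifted shape $\lambda/\mu$ consists of $\lambda'/\mu'$ and an isolated box. So $Q_{\lambda/\mu}=Q_1Q_{\lambda'/\mu'}$, which contains $Q_\nu$. Thus $\sigma_\lambda$ occurs in $\sigma_\mu\sigma_\nu$, and $\lambda\ne\mu\cup\nu$.
\end{proof}

On the exceptional varieties, $\sigma_\mu\sigma_\nu$ is nonzero exactly when $\mu\subseteq\nu^\vee$. It is then the class of a Richardson variety $Y$ of dimension $|\theta|$, where $\theta=\nu^\vee/\mu$. Let $f^\theta$ be the number of linear extensions of $\theta$. If $\sigma_\mu\sigma_\nu=\sum c_\eta\sigma_{\eta^\vee}$, the Chevalley formula gives
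\begin{equation}\label{deg}
\deg Y=f^\theta=\sum_{|\eta|=|\theta|}c_\eta f^\eta .
\end{equation}

\begin{Sa}
On the Cayley plane or the Freudenthal variety, a nonzero product $\sigma_\mu\sigma_\nu$ is multiplicity-free if and only if one of the following holds:
\begin{enumerate}
\item $\sigma_\mu*\sigma_\nu$ is multiplicity-free;
\item $f^\theta=1$;
\item $X$ is the Freudenthal variety, $f^\theta=2$ and $|\theta|\ge5$.
\end{enumerate}
\end{Sa}
\begin{proof}
Conditions (1) and (2) are clearly sufficient.

In case (3), $Y$ is a quadric hypersurface in a linear space $\PP^{j+1}$, where $j=|\theta|$. The shape $\theta$ has two incomparable boxes, so $Y$ contains two torus fixed points whose shapes have the same size. These points are not joined by a line in $X$, since such a line would be torus stable and would make the two shapes comparable. Hence $Y$ is covered by conics through the two points. The union of all conics of $X$ through them is a translate of the Schubert variety $Q^{10}$ \cite{CMP1}. So $Y=Q^{10}\cap\PP^{j+1}$, and its class is $h^{10-j}[Q^{10}]$. This class is multiplicity-free for $j\ge5$.

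Conversely, let $\sigma_\mu\sigma_\nu$ be multiplicity-free. If $|\mu|+|\nu|\le\deg q$, the only possible quantum term is $q\cdot1$. Its coefficient also occurs in a product with the point class, so it is at most $1$, and (1) holds. This leaves $|\theta|\le3$ on the Cayley plane and $|\theta|\le8$ on the Freudenthal variety.

For $|\theta|\le3$, respectively $|\theta|\le4$, there is only one shape $\eta$ of that size, and $f^\eta=1$. So \eqref{deg} gives (2). On the Freudenthal variety with $|\theta|=5,6,7,8$, equation \eqref{deg} gives $f^\theta\le2,3,5,7$ respectively.

It remains to examine $|\theta|\in\{6,7,8\}$ with $f^\theta\ge3$. We may assume that $|\mu|\le|\nu|$ and that neither factor is equivalent to $\emptyset$ or $\s1$. The number $f^\theta$ counts saturated chains from $\mu$ to $\nu^\vee$ in the lattice of $56$ shapes. Its smallest value greater than $2$ is as follows.
{\footnotesize\setlength{\arraycolsep}{3pt}
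\[\begin{array}{c|cccccccccccccccc}
\mu&\s2&\s3&\s4&\s5&\s{41}&\s6&\s{51}&\s{61}&\s{52}&\s{62}&\s{521}&\s{63}&\s{621}&\s{5211}&\s{631}&\s{6211}\\ \hline
|\theta|=6&5&5&9&6&5&4&5&5&9&12&9&5&7&5&5&12\\
|\theta|=7&5&9&11&7&5&5&14&12&21&12&9&5&7&14&26&14\\
|\theta|=8&9&11&12&19&14&12&33&12&21&12&9&26&40&16&&
\end{array}\]}
The bounds $3,5,7$ are met only for $|\theta|=7$, by the four pairs
\[(\mu,\nu)=(\s2,\s{63333}),\quad(\s{41},\s{63222}),\quad(\s6,\s{63311}),\quad(\s{63},\s{62111}).\]
These are equivalent to $(\s2,\s{63})$, $(\s{41},\s6)$, $(\s6,\s{41})$ and $(\s{63},\s2)$. So they satisfy (1), by Theorem~\ref{main}(6).
\end{proof}

\begin{thebibliography}{HPPW}
\bibitem[Bel]{Bel} P. Belkale, \emph{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. 21 (2008).
\bibitem[Bes]{Bes} C. Bessenrodt, \emph{On multiplicity-free products of Schur $P$-functions}, Ann. Comb. 6 (2002).
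\bibitem[BKT]{BKT} A. Buch, A. Kresch, H. Tamvakis, \emph{Gromov--Witten invariants on Grassmannians}, J. Amer. Math. Soc. 16 (2003).
\bibitem[CMP1]{CMP1} P.-E. Chaput, L. Manivel, N. Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces}, Transform. Groups 13 (2008).
\bibitem[CMP2]{CMP2} P.-E. Chaput, L. Manivel, N. Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces II. Hidden symmetries}, Int. Math. Res. Not. (2007).
\bibitem[FP]{FP} W. Fulton, R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997).
\bibitem[Gut]{Gut} C. Gutschwager, \emph{On multiplicity-free skew characters and the Schubert calculus}, Ann. Comb. 14 (2010).
\bibitem[HPPW]{HPPW} Z. Hamaker, R. Patrias, O. Pechenik, N. Williams, \emph{Doppelg\"angers: bijections of plane partitions}, arXiv:1602.05535.
\bibitem[KT1]{KT1} A. Kresch, H. Tamvakis, \emph{Quantum cohomology of the Lagrangian Grassmannian}, J. Algebraic Geom. 12 (2003).
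\bibitem[KT2]{KT2} A. Kresch, H. Tamvakis, \emph{Quantum cohomology of orthogonal Grassmannians}, Compos. Math. 140 (2004).
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[Pos]{Pos} A. Postnikov, \emph{Affine approach to quantum Schubert calculus}, Duke Math. J. 128 (2005).
\bibitem[Pra]{Pra} P. Pragacz, \emph{Algebro-geometric applications of Schur $S$- and $Q$-polynomials}, Lecture Notes in Math. 1478 (1991).
\bibitem[Sch]{Sch} C. Schure, \emph{Classification of $Q$-multiplicity-free skew Schur $Q$-functions}, arXiv preprint.
\bibitem[SvW]{SvW} K. Shaw, S. van Willigenburg, \emph{Multiplicity free expansions of Schur $P$-functions}, Ann. Comb. 11 (2007).
\bibitem[Sni]{Sni} M. Snider, \emph{A combinatorial approach to multiplicity-free Richardson subvarieties of the Grassmannian}, arXiv:0902.1931.
\bibitem[Ste]{Ste} J. R. Stembridge, \emph{Multiplicity-free products of Schur functions}, Ann. Comb. 5 (2001).
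\bibitem[TY]{TY} H. Thomas, A. Yong, \emph{Multiplicity-free Schubert calculus}, Canad. Math. Bull. 53 (2010); arXiv:math/0511537.
\bibitem[Tho]{Tho} J. F. Thomsen, \emph{Irreducibility of $\overline M_{0,n}(G/P,\beta)$}, Internat. J. Math. 9 (1998).
\end{thebibliography}

\end{document}
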